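\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\DeclareMathOperator{\Norm}{Norm}

\begin{document}

\title{Supersingular reduction and Fermat-type equations of signature $(r,r,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
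Freitas has shown that, for each prime $r\geq11$ and infinitely many
integers~$C$, the equation
$$
x^r+y^r=Cz^p
$$
has no non-trivial primitive solutions once the prime $p$ is large enough.
We give a short proof of a stronger form of his theorem. We use a Frey curve
which, for infinitely many primes~$q$, is supersingular above $q$ exactly when
$q\mid x+y$. This replaces both the trace separation at~$3$ and the comparison
of $q$-adic representations in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $r$ and $p$ be primes and $C$ a positive integer. This paper concerns the
equation
\begin{equation}\label{eq:rrp}
        x^r+y^r=Cz^p.
\end{equation}
We look for integer solutions $(a,b,c)$ that are \emph{primitive}, meaning
$\gcd(a,b)=1$, and \emph{non-trivial}, meaning $abc\neq0$, when $r$ and $C$
are fixed and $p$ is large.

Freitas~\cite{FreitasRecipes} attached to~\eqref{eq:rrp} several families of
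Frey curves over $\Q(\zeta_r)^+$. Asymptotic results for solutions subject to
local conditions were later proved by Mocanu~\cite{Mocanu}, by
Freitas--Najman~\cite{FreitasNajman} and, with a hyperelliptic Frey curve, by
Billerey--Chen--Dieulefait--Freitas~\cite{BCDFLegendre}.
Kara--Mocanu--\"Ozman~\cite{KaraMocanuOzman} dispense with local conditions by
assuming the Weak Frey--Mazur and Eichler--Shimura conjectures. Recently,
Freitas~\cite{Freitas} obtained a theorem for every $r\geq11$ that needs
neither local conditions nor conjectures. Our aim is to prove that theorem more
simply.

For a prime $r\geq7$, put
\[
 \cP_r=\{\,q\neq r\text{ prime}\;:\;q\equiv3\pmod4,\quad
 q^8\not\equiv1\pmod r\,\}.
\]
As $r-1\nmid8$, this set contains every prime $q\equiv3\pmod4$ that is a
primitive root modulo~$r$, so it is infinite by Dirichlet's theorem.

\begin{theorem}\label{thm:main}
For each prime $r\geq7$ there is a finite set $\cE_r\subset\cP_r$ with the
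following property. Suppose that the positive integer $C$ has no prime divisor
congruent to $1$ modulo~$r$, and has at least one prime divisor in
$\cP_r\setminus\cE_r$. Then~\eqref{eq:rrp} has no non-trivial primitive
solutions for primes $p$ exceeding a bound that depends on $r$ and~$C$.
\end{theorem}

Taking $\cL_r=\{\ell\}$ for any $\ell\neq3$ in $\cP_r\setminus\cE_r$, we recover
the theorem of Freitas in full.

\begin{corollary}[{\cite[Theorem~1.1]{Freitas}}]\label{cor:Freitas}
For each prime $r\geq11$ there is a finite set $\cL_r$ of primes
$\ell\neq2,3,r$, with $\ell\not\equiv1\pmod r$, having the following property.
If $C>2$ is coprime to~$3r$, has no prime divisor congruent to $1$ modulo~$r$,
and is a multiple of each $\ell\in\cL_r$, then~\eqref{eq:rrp} has no
non-trivial primitive solutions for primes $p$ exceeding a bound that depends
on $r$ and~$C$.
\end{corollary}

Theorem~\ref{thm:main} also covers $r=7$ and coefficients divisible by $3$
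or~$r$.

Here is an outline of the proof. A solution gives an identity $A+B=(a+b)^2$
over $\Q(\zeta_r)^+$, to which we attach two Frey curves $E$ and~$F$. Level
lowering for $E$ produces a newform $g$ in a finite set independent of~$C$.
For a fixed $q\in\cP_r$, a prime $\fq\mid q$ and large~$p$, we show that
\[
 q\mid C\iff q\mid a+b\iff E\text{ is supersingular at }\fq
 \iff a_\fq(g)\in q\Z,
\]
using $F$ for the first equivalence. So $g$ determines which primes of $\cP_r$
divide~$C$. This leaves finitely many possibilities for that set of primes, and
$\cE_r$ is their union.

We take from~\cite{Freitas} the plan of combining a Frey curve whose level is
independent of $C$ with the curve~$F$, and the use of the Ramanujan bound
for~$F$; this is an instance of the multi-Frey
technique (see~\cite{BCDFMultiFrey}). Up to quadratic twist, $F$ is the curve
$F_{a,b}$ of~\cite{Freitas}, which comes from~\cite[\S4]{FreitasRecipes}. The
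curve $E$ is the usual Frey curve of signature $(p,p,2)$, as in~\cite{Darmon}.
Curves of this shape were attached to~\eqref{eq:rrp}, using a pair of conjugate
factors, by Dieulefait--Freitas~\cite{DieulefaitFreitas} for $r=5$ and
in~\cite[\S5]{FreitasRecipes} for $r\equiv1\pmod4$.

The new step is the middle equivalence (Proposition~\ref{prop:separation}). It
takes the place of the identities in characteristic~$3$ and the character sums
of~\cite[\S\S5--7]{Freitas}. Because it holds at infinitely many primes, we
never have to identify $g$ with the newform of the trivial solution, so the
Chebotarev and Brauer--Nesbitt argument of~\cite[\S3]{Freitas} is not needed
either. Apart from textbook facts, we rely only on the four general theorems
recalled in Section~\ref{sec:traces}, on which~\cite{Freitas} also relies.

From now on $r\geq7$ is a prime, $\zeta$ is a primitive $r$-th root of unity,
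$\omega=\zeta+\zeta^{-1}$, $K=\Q(\omega)$ and $n=(r-1)/2$. We always assume
that $C$ has no prime divisor congruent to $1$ modulo~$r$.

\section{The Frey curves}\label{sec:Frey}

Let $(a,b,c)$ be a non-trivial primitive solution of~\eqref{eq:rrp}. Write
\[
 s=a+b,\qquad
 f_k=(a+\zeta^kb)(a+\zeta^{-k}b)=s^2-(2-\zeta^k-\zeta^{-k})ab,
\]
so that
\begin{equation}\label{eq:factorization}
 sf_1\cdots f_n=Cc^p\neq0.
\end{equation}

\begin{lemma}\label{lem:factors}
Let $\fq$ be a prime of $K$ above $q\neq r$. Then $\fq$ divides at most one of
$s,f_1,\ldots,f_n$. If $q\not\equiv1\pmod r$, it divides none of
$f_1,\ldots,f_n$.
\end{lemma}

\begin{proof}
Let $\fQ\mid\fq$ be a prime of $\Q(\zeta)$; then $\zeta$ has order $r$
modulo~$\fQ$. If $\fQ\mid a+\zeta^kb$, then $q\nmid b$ by coprimality, and
$\zeta^k\equiv-a/b\pmod\fQ$. This determines $k$ modulo~$r$. If moreover
$r\nmid k$, then $-a/b$ has order $r$ in $\F_q^\times$, so $q\equiv1\pmod r$.
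\end{proof}

The elements $1+\omega=\zeta^{-1}(1+\zeta+\zeta^2)$ and
$2+\omega=\zeta^{-1}(1+\zeta)^2$ are cyclotomic units, and
\begin{equation}\label{eq:f1f2}
 f_1=s^2-(2-\omega)ab,\qquad f_2=s^2-(4-\omega^2)ab.
\end{equation}
Hence the algebraic integers
\[
 A=\frac{2+\omega}{1+\omega}\,f_1,\qquad B=\frac{-1}{1+\omega}\,f_2
\]
are unit multiples of $f_1$ and $f_2$, and satisfy $A+B=s^2$. Our Frey curves
over $K$ are
\[
 E:Y^2=X^3+2sX^2+AX,\qquad F:Y^2=X(X-A)(X+B).
\]
Their invariants are
\begin{align*}
 \Delta(E)&=2^6A^2B, & c_4(E)&=2^4(A+4B),\\
 \Delta(F)&=2^4A^2B^2s^4, & c_4(F)&=2^4(s^4-AB).
\end{align*}

\begin{lemma}\label{lem:reduction}
Let $\fq$ be a prime of $K$ above $q\nmid2r$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Both models are minimal and semistable at~$\fq$.
\item If $q\not\equiv1\pmod r$, then $E$ has good reduction at~$\fq$. If
$q\mid s$, then $F$ has bad reduction at~$\fq$.
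\item We have $p\mid v_\fq(\Delta(E))$. If $q\nmid C$, then also
$p\mid v_\fq(\Delta(F))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:factors}, $\fq$ divides at most one of $A,B,s$. So, for each
curve, $\fq$ does not divide both $\Delta$ and~$c_4$, which proves~(i). The same
lemma gives $\fq\nmid AB$ when $q\not\equiv1\pmod r$, and (ii) follows. If
$q\nmid C$, then~\eqref{eq:factorization} and Lemma~\ref{lem:factors} show that
each of $v_\fq(A),v_\fq(B),v_\fq(s)$ is $0$ or $p\,v_\fq(c)$. If $q\mid C$, then
$q\not\equiv1\pmod r$, so $v_\fq(\Delta(E))=0$. This proves~(iii).
\end{proof}

\section{Forcing equality of traces}\label{sec:traces}

By a \emph{newform} we mean a Hilbert newform $g$ over $K$ of parallel
weight~$2$ and trivial character; $\Q_g$ denotes its coefficient field. Let
$Z/K$ be an elliptic curve with conductor~$\cN$ and minimal discriminant
$\Delta_\fq$ at~$\fq$. The field $K$ is totally real, abelian and unramified
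outside~$r$ (in particular at~$3$), so the following published results apply.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item \emph{Modularity} \cite[Theorem~1.3]{FreitasRecipes}. If $Z$ is
semistable at the primes above~$3$, then $Z$ is modular. (For $r\geq11$ one may
instead use \cite[Theorem~1.2]{Yoshikawa}.)
\item \emph{Irreducibility} \cite[Theorem~2]{FSirred}, as stated in
\cite[Theorem~6]{FSFermat}. If $p$ exceeds a constant depending only on $K$ and
$Z$ is semistable at the primes above~$p$, then $\rhobar_{Z,p}$ is irreducible.
\item \emph{Level lowering} (Fujiwara, Jarvis, Rajaei; see
\cite[Theorem~7]{FSFermat}). Let $p\geq5$ be unramified in~$K$. Assume that $Z$
is modular, that $\rhobar_{Z,p}$ is irreducible, and that at each $\fq\mid p$
the curve $Z$ is semistable with $p\mid v_\fq(\Delta_\fq)$. Then
$\rhobar_{Z,p}\simeq\rhobar_{g,\lambda}$ for a newform $g$ and a prime
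$\lambda\mid p$ of~$\Q_g$, where the level of $g$ is obtained from $\cN$ by
removing all $\fq\,\|\,\cN$ with $p\mid v_\fq(\Delta_\fq)$.
\item \emph{The Ramanujan bound} \cite{Blasius}. If $\fq$ does not divide the
level of a newform~$g$, then $|a_\fq(g)|\leq2\sqrt{\Norm\fq}$.
\end{enumerate}

For a positive integer $N$, let $\cF_N$ be the finite set of newforms of level
dividing~$N^8$. The next proposition is a standard consequence of (a)--(d);
compare \cite[\S\S3--4]{Freitas} and \cite[Lemma~3.1]{BCDFLegendre}. We will
apply it once to each Frey curve.

\begin{proposition}\label{prop:traces}
Let $N$ be a positive multiple of~$2r$, and $T$ a finite set of rational primes
not dividing~$N$. Let $p$ be a prime, sufficiently large in terms of $r$, $N$
and~$T$. Suppose that $Z/K$ is semistable at all $\fq\nmid2r$ and that
$p\mid v_\fq(\Delta_\fq)$ for all $\fq\nmid N$. Then there is $g\in\cF_N$ such
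that, at every $\fq$ lying above a prime of~$T$, the curve $Z$ has good
reduction and $a_\fq(Z)=a_\fq(g)$.
\end{proposition}

\begin{proof}
Take $p$ larger than $N$, the primes of~$T$, the constant in~(b), and the
finitely many integers
\[
 \bigl|\Norm_{\Q_g/\Q}(a_\fq(g)-m)\bigr|,\qquad
 g\in\cF_N,\quad \fq\text{ above }T,\quad m\in\Z,\quad |m|\leq\Norm\fq+1.
\]
By (a), (b) and (c), we have $\rhobar_{Z,p}\simeq\rhobar_{g,\lambda}$ for a
newform $g$ whose level divides $\cN$ and is supported on the primes
dividing~$N$. Since $2$ and $3$ are unramified in~$K$, all exponents in $\cN$
are at most~$8$ by \cite[Theorem~IV.10.4]{SilvermanII}. Thus $g\in\cF_N$.

Let $\fq$ lie above a prime of~$T$. Comparing traces of Frobenius gives
$a_\fq(g)\equiv m\pmod\lambda$, where $m=a_\fq(Z)$ if the reduction at $\fq$ is
good and $m=\pm(\Norm\fq+1)$ if it is multiplicative. In both cases
$|m|\leq\Norm\fq+1$, and $p$ divides the norm of $a_\fq(g)-m$. Our choice of $p$
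forces $a_\fq(g)=m$. Finally, (d) rules out the multiplicative case, because
$2\sqrt{\Norm\fq}<\Norm\fq+1$.
\end{proof}

\section{Separating traces by supersingular reduction}\label{sec:separation}

An elliptic curve over a finite field of characteristic $q$ is supersingular if
and only if $q$ divides its trace of Frobenius
\cite[proof of Theorem~V.4.1(a)]{SilvermanI}. Deuring showed that the
$j$-invariant of such a curve lies in~$\F_{q^2}$. The classical proof also keeps
track of a point of order~$2$, as follows.

\begin{lemma}\label{lem:Deuring}
Let $W:Y^2=X^3+uX^2+vX$ be a supersingular elliptic curve over
$\overline{\F}_q$, where $q$ is an odd prime. Then $u^2/v\in\F_{q^2}$.
\end{lemma}

\begin{proof}
Multiplication by $q$ on $W$ is purely inseparable of degree~$q^2$. Hence
$[q]=\iota\circ\phi$, where $\phi$ is the $q^2$-power Frobenius map from $W$ to
\[
 W':Y^2=X^3+u^{q^2}X^2+v^{q^2}X
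\]
and $\iota:W'\to W$ is an isomorphism
\cite[Theorem~V.3.1 and Corollary~II.2.12]{SilvermanI}. As $q$ is odd, $[q]$
fixes the point $(0,0)$ of order~$2$, so $\iota(0,0)=(0,0)$. It follows that
$\iota(X,Y)=(w^2X,w^3Y)$ for some $w\neq0$. Then $u=w^2u^{q^2}$ and
$v=w^4v^{q^2}$, whence $u^2/v=(u^2/v)^{q^2}$.
\end{proof}

\begin{proposition}\label{prop:separation}
Let $E$ be the curve of Section~\ref{sec:Frey}, let $q\in\cP_r$, and let
$\fq\mid q$ be a prime of~$K$. Then $E$ has good reduction at~$\fq$, and
\[
 q\mid a_\fq(E)\iff q\mid a+b.
\]
\end{proposition}

\begin{proof}
Since $q\nmid2r$ and $q\not\equiv1\pmod r$, Lemma~\ref{lem:factors} gives
$\fq\nmid2AB$, so the reduction is good. We now compute modulo a prime of
$\Q(\zeta)$ above~$\fq$.

If $q\mid s$, then $E$ reduces to $Y^2=X^3+AX$. This curve has $j=1728$, and is
supersingular because $q\equiv3\pmod4$ \cite[Example~V.4.5]{SilvermanI}.

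Suppose instead that $q\nmid s$ and that the reduction is supersingular.
Lemma~\ref{lem:Deuring} gives $4s^2/A\in\F_{q^2}^\times$, so
\[
 \mu:=B/s^2=1-A/s^2
\]
is a nonzero element of~$\F_{q^2}$. Put $t=ab/s^2\in\F_q$. Dividing
$(1+\omega)B+f_2=0$ by $s^2$ and using~\eqref{eq:f1f2}, we find
\[
 t\omega^2+\mu\omega+(\mu+1-4t)=0.
\]
As $\mu\neq0$, this is an equation of degree $1$ or $2$ for $\omega$
over~$\F_{q^2}$. Therefore $\omega\in\F_{q^4}$, and $\zeta^2-\omega\zeta+1=0$
gives $\zeta\in\F_{q^8}$. But $\zeta$ has order~$r$, so $q^8\equiv1\pmod r$,
contrary to $q\in\cP_r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For each $q\in\cP_r$ fix a prime $\fq\mid q$ of~$K$. For $g\in\cF_{2r}$, put
\[
 S_g=\{q\in\cP_r : a_\fq(g)\in q\Z\},
\]
and let $\cE_r$ be the union of those sets $S_g$ that are finite. Then $\cE_r$
is finite and depends only on~$r$.

Let $C$ be as in the theorem and put $S=\{q\in\cP_r : q\mid C\}$. This set is
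finite and is not contained in~$\cE_r$, so it differs from every~$S_g$. Since
$\cF_{2r}$ is finite, there is a finite set $T\subset\cP_r$, depending only on
$r$ and~$C$, such that
\begin{equation}\label{eq:T}
 S\cap T\neq S_g\cap T\qquad\text{for all }g\in\cF_{2r}.
\end{equation}

Let $p$ be large enough for Proposition~\ref{prop:traces} to hold for both pairs
$(2r,T)$ and $(2rC,T\setminus S)$, and suppose that~\eqref{eq:rrp} has a
non-trivial primitive solution $(a,b,c)$. By Lemma~\ref{lem:reduction}, the
proposition applies to $E$ with the first pair and to $F$ with the second.

If $q\in T\setminus S$, then $F$ has good reduction at~$\fq$, so $q\nmid a+b$ by
Lemma~\ref{lem:reduction}(ii). If $q\in S$, then $q\mid a+b$
by~\eqref{eq:factorization} and Lemma~\ref{lem:factors}. From $E$ we obtain
$g\in\cF_{2r}$ with $a_\fq(E)=a_\fq(g)$ for all $q\in T$. Combining these facts
with Proposition~\ref{prop:separation}, we have for every $q\in T$
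\[
 q\in S\iff q\mid a+b\iff q\mid a_\fq(E)\iff q\in S_g.
\]
This contradicts~\eqref{eq:T}. \qed

\begin{remark}
The proof does not decide which of the sets $S_g$ are finite. Thus $\cE_r$, like
the set $\cL_r$ in~\cite{Freitas}, is not given explicitly.
\end{remark}

\end{document}
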